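# A degree count for Frobenius algebras of Stanley–Reisner rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Àlvarez Montaner, Boix and Zarzuela proved that the Frobenius algebra of the injective hull of the residue field of a complete Stanley–Reisner ring is either principally generated or not finitely generated. We give a proof consisting of one substitution of exponents and one inequality between total degrees. It uses no primary decomposition, no simplicial combinatorics and no description of the generators of $I^{[q]}:I$.

## 1. Introduction

Let $k$ be any field of characteristic $p>0$, let $S=k[[x_1,\dots,x_n]]$ with maximal ideal $\mathfrak m$, and let $I\subsetneq S$ be a squarefree monomial ideal. Put $R=S/I$, and let $E_R$ be the injective hull of its residue field. The *Frobenius algebra* of Lyubeznik and Smith [LS] is
$$\mathcal F=\bigoplus_{e\ge0}\mathcal F^e .$$
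Here $\mathcal F^e$ consists of the additive maps $\varphi:E_R\to E_R$ with $\varphi(cz)=c^{p^e}\varphi(z)$ for $c\in R$ and $z\in E_R$. Multiplication is composition, and $\mathcal F^0=R$.

Throughout, $q,r,s$ denote powers of $p$ greater than $1$. Let $G$ be the set of minimal monomial generators of $I$, and put
$$u=\operatorname{lcm}G,\qquad K_q=I^{[q]}:I,\qquad B_q=I^{[q]}+(u^{q-1}).$$
We have $B_q\subseteq K_q$, because $g^q$ divides $u^{q-1}g$ for every $g\in G$.

**Theorem** (Àlvarez Montaner–Boix–Zarzuela). *Exactly one of the following holds.*

**(A)** *$K_q=B_q$ for every $q$, and $\mathcal F$ is the skew polynomial ring $R[\theta;F]$ on one generator $\theta$ of degree one.*

**(B)** *$K_q\ne B_q$ for every $q$, and no $\mathcal F^e$ with $e\ge1$ lies in the subring generated by $\mathcal F^0,\dots,\mathcal F^{e-1}$. In particular, $\mathcal F$ is not finitely generated over $R$.*

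*If $I$ is principal, then (A) holds. If $I$ has height one and is not principal, then (B) holds.*

This is [ABZ, Theorem 3.5], which is Proposition 3.4 in the arXiv version. That paper normalizes to $u=x_1\cdots x_n$. Its cases (i.a) and (iii) make up (A), and its cases (i.b) and (ii) make up (B).

### Earlier proofs

The difficulty is to exhibit, in case (B), operators that do not come from lower degrees.

- Katzman [K2] did this for $I=(xy,yz)$, answering a question of [LS]. He computed the generators of $K_q$ and showed that one of them avoids an ideal $L_e$, a sum of products indexed by the compositions of $e$.
- The proof in [ABZ] computes $K_q$ from the primary decomposition of $I$ and splits into four cases. It then finds a generator whose exponents include $q$, $q-1$ and $0$, and adapts Katzman's argument.
- Àlvarez Montaner and Yanagawa [AY] showed that, when $u=x_1\cdots x_n$, case (A) means that the simplicial complex has no free face. Boix and Zarzuela [BZ] extended this to a bijection between the extra generators of $K_q$ and "maximal free pairs", and used it to give a second proof of the theorem.
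- Ilioaea [Il] proved the sharpest known form: every minimal monomial generator of $K_q$ outside $B_q$ avoids $L_e$. Hers is the most direct complete proof that I know. It starts from the formula of [ABZ], compares the supports of the minimal generators, and follows selected variables through the last two factors of a product in $L_e$.

### What is new

The contribution is the proof in Section 3. The proofs above first determine the shape of the minimal generators of $K_q$ and then study their products variable by variable. We replace both steps with a comparison of the numbers
$$\frac{\deg a}{q-1},\qquad a\in K_q\text{ a monomial}.$$
Composing two operators takes a weighted average of these numbers. For a monomial outside $B_q$, a substitution of exponents lowers the number strictly as $q$ grows. So a suitable monomial of least degree cannot come from a composite.

The substitution expresses the known fact that $K_q$ has the same shape for all $q$; see [ABZ, §3.1] and [GVMHG], and compare the membership test for $q=2$ in [AY]. We verify what we need directly.

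Section 4 is not used in the proof of the theorem. It recovers the formula for $K_q$ and the exact number of new generators.

## 2. Two standard facts

**Monomial ideals.** A power series lies in a monomial ideal of $S$ if and only if each of its monomials is divisible by one of the generating monomials. In particular, $K_q$ is a monomial ideal.

**Frobenius operators.** Let $F$ be the natural Frobenius map on $E_S=H^n_{\mathfrak m}(S)$, and identify $E_R$ with $0:_{E_S}I$. The following holds for every ideal $I$ and is also the starting point of all the earlier proofs ([Bl, Chapter 3], [K1, §4]).

> For $q=p^e$, the elements of $\mathcal F^e$ are the maps $aF^e$ with $a\in K_q$. Such a map is zero on $E_R$ if and only if $a\in I^{[q]}$.

We recall the reason. By flatness of Frobenius, the isomorphism $S\otimes_{F^e}E_S\to E_S$, $c\otimes z\mapsto cF^e(z)$, identifies $S\otimes_{F^e}E_R$ with $0:_{E_S}I^{[q]}$. By Matlis duality, the $q$-linear maps $E_R\to E_S$ are therefore the maps $aF^e$, with $a\in S$ unique modulo $I^{[q]}$. Such a map lands in $E_R$ exactly when $aI\subseteq I^{[q]}$.

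Composition is given by
$$aF^i\circ bF^j=ab^{p^i}F^{i+j}. \tag{1}$$

## 3. The proof

Call a monomial **$q$-exceptional** if it lies in $K_q$, does not lie in $I^{[q]}$, and is not divisible by $u$. Such a monomial is not in $B_q$. We write $\deg$ for total degree.

**Lemma.** *Let $a$ be a monomial in $K_r\setminus B_r$. For every $q$ there is a $q$-exceptional monomial $a'$ such that*
$$\frac{\deg a'}{q-1}<\frac{\deg a}{r-1}\qquad\text{if }q>r.$$

*Proof.* Obtain $a'$ from $a$ by replacing each exponent $t$ with
$$t'=\begin{cases}q&\text{if }t\ge r,\\ q-1&\text{if }t=r-1,\\ 0&\text{if }t<r-1.\end{cases}$$
For $\varepsilon\in\{0,1\}$ we have $t+\varepsilon\ge r$ if and only if $t'+\varepsilon\ge q$. Since the generators of $I$ are squarefree, it follows that
$$ag\in I^{[r]}\iff a'g\in I^{[q]}\qquad\text{for every squarefree monomial }g. \tag{2}$$
Taking $g\in G$ gives $a'\in K_q$, and taking $g=1$ gives $a'\notin I^{[q]}$. Also $u\nmid a'$, because $u^{r-1}\nmid a$. So $a'$ is $q$-exceptional.

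If $q>r$, then $t'/(q-1)\le t/(r-1)$, with strict inequality when $t\ge r$. It remains to see that $a$ has an exponent $t\ge r$. This follows from:
$$\text{a monomial }c\in K_r\text{ with all exponents less than }r\text{ is divisible by }u^{r-1}. \tag{3}$$
To prove (3), let $g\in G$ and choose $h\in G$ with $h^r\mid cg$. Every variable of $h$ must divide $g$, so $h=g$ by minimality of $G$. Thus $g^{r-1}\mid c$ for all $g\in G$. ∎

*Proof of the Theorem.* Suppose first that $K_q=B_q$ for all $q$. Put $\theta=u^{p-1}F$. By (1), $\theta^e=u^{q-1}F^e$ for $q=p^e$, so $\mathcal F^e=R\theta^e$. This $R$-module is free, because $g^q\mid cu^{q-1}$ forces $g\mid c$ for $g\in G$ and any monomial $c$. Since $\theta c=c^p\theta$ for $c\in R$, we obtain (A).

Suppose instead that $K_r\ne B_r$ for some $r$. By the Lemma, $q$-exceptional monomials exist for every $q$, so $K_q\ne B_q$ for every $q$. Fix $q=p^e$ and let $m$ be a $q$-exceptional monomial **of least degree**.

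Assume that $mF^e$ lies in the subring generated by $\mathcal F^0,\dots,\mathcal F^{e-1}$. The degree-$e$ part of that subring is $\sum_{0<i<e}\mathcal F^i\mathcal F^{e-i}$. By (1), $m$ then lies in the monomial ideal
$$D_q=I^{[q]}+\sum_{rs=q}K_rK_s^{[r]} .$$
Since $m\notin I^{[q]}$, it is divisible by $ab^r$ for some monomials $a\in K_r$ and $b\in K_s$, where $rs=q$ and $r,s>1$. We have $a\notin I^{[r]}$ and $b\notin I^{[s]}$, since otherwise (1) would give $mF^e=0$. Neither $a$ nor $b$ is divisible by $u$, since $m$ is not.

So the Lemma applies to both $a$ and $b$. The resulting monomials $a'$ and $b'$ have degree at least $\deg m$, and therefore
$$\deg m\ \ge\ \deg a+r\deg b\ >\ \frac{(r-1)+r(s-1)}{q-1}\,\deg m\ =\ \deg m .$$
This contradiction proves (B).

Finally, if $I$ is principal and nonzero, then $I=(u)$ and $K_q=(u^{q-1})=B_q$. If $I=0$, then $u=1$ and $K_q=S=B_q$. If $I$ has height one and is not principal, then $I\subseteq(x_j)$ for some $j$, and any $g\in G$ is a proper divisor of $u$. The monomial $g^q/x_j$ is then $q$-exceptional, so (B) holds. ∎

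**Example.** For Katzman's ideal $(xy,yz)$, the $q$-exceptional monomials of least degree are $x^qy^{q-1}$ and $y^{q-1}z^q$, of degree $2q-1$. A product $ab^r$ of exceptional monomials has degree at least $(2r-1)+r(2s-1)=2q-1+r$.

**Cartier algebras.** When $R$ is $F$-finite, Matlis duality identifies the Cartier algebra $\bigoplus_e\operatorname{Hom}_R(F^e_*R,R)$ with the opposite ring of $\mathcal F$. This holds for every $F$-finite complete local ring ([BB], [SY]). So the same dichotomy holds for the Cartier algebra, as in [ABZ].

## 4. Complements

The results here are known. We include short proofs because [ABZ, §3] states them alongside the dichotomy.

### The formula for $K_q$

Let $P_1,\dots,P_l$ be the minimal primes of $I$, and let $\pi_i$ be the product of the variables in $P_i$. Then [ABZ, Proposition 3.2] states that
$$K_q=\bigcap_i\bigl(P_i^{[q]}+(\pi_i^{q-1})\bigr).$$
Indeed, $I^{[q]}=\bigcap_iP_i^{[q]}$ by flatness of Frobenius, so $K_q=\bigcap_i(P_i^{[q]}:I)$. The ideal $P_i^{[q]}$ is $P_i$-primary, and $IS_{P_i}=P_iS_{P_i}$. Hence
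$$P_i^{[q]}:I=P_i^{[q]}:P_i=P_i^{[q]}+(\pi_i^{q-1}).$$

### The number of new generators

Equivalence (2) holds for every monomial $a$. When $q=r$, the monomial $a'$ divides $a$. So every minimal monomial generator of $K_q$ has exponents in $\{0,q-1,q\}$. This is the property of $K_q$ used in [ABZ, §5.1] to prove gauge boundedness and the discreteness of $F$-jumping numbers.

A monomial with these exponents can be written uniquely as $v^{q-1}w$, with $v$ squarefree and $w\mid v$. By (2), its membership in $K_q$ or in $I^{[q]}$ depends only on $(v,w)$ and not on $q$. Divisibility is also independent of $q$, since $v_0^{q-1}w_0$ divides $v^{q-1}w$ exactly when $v_0\mid v$ and $w_0\mid w$.

By (3), $u^{q-1}$ is a minimal generator of $K_q$, and it is not in $I^{[q]}$. Thus the minimal monomial generators of $K_q$ outside $I^{[q]}$ are
$$u^{q-1},\quad v_1^{q-1}w_1,\ \dots,\ v_\mu^{q-1}w_\mu ,$$
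where $\mu$ and the pairs $(v_j,w_j)$ do not depend on $q$. In particular, $\mathcal F^1$ needs exactly $\mu+1$ generators over $R$.

**Proposition** (stated in [ABZ, §3.1.2], proved in [Il]). *For $e\ge2$, the $R$-module $\mathcal F^e/\sum_{0<i<e}\mathcal F^i\mathcal F^{e-i}$ needs exactly $\mu$ generators.*

*Proof.* This module is $K_q/D_q$ with $q=p^e$, and $u^{q-1}\in D_q$ by (1). It suffices to show that no $m=v_j^{q-1}w_j$ lies in $D_q$. These $\mu$ monomials then form a $k$-basis of $K_q/(\mathfrak mK_q+D_q)$, and Nakayama's lemma applies.

Suppose that $ab^r\mid m$, where $rs=q$, $a\in K_r$ is a monomial, and $b=v^{s-1}w$ is a minimal generator of $K_s$. As in [Il], we first identify the last factor. Since $v\mid m$ and $w^q\mid m$, we have $v\mid v_j$ and $w\mid w_j$. Since $v^{q-1}w\in K_q$, minimality of $m$ gives $(v,w)=(v_j,w_j)$.

Now $a$ divides $m/b^r=(v_j/w_j)^{r-1}$, so (3) gives $u\mid v_j$. Hence $u^{q-1}\mid m$. This is impossible, because $u^{q-1}$ and $m$ are distinct minimal generators. ∎

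## References

[ABZ] J. Àlvarez Montaner, A. F. Boix and S. Zarzuela, *Frobenius and Cartier algebras of Stanley–Reisner rings*, J. Algebra 358 (2012), 162–177; arXiv:1106.5686.

[AY] J. Àlvarez Montaner and K. Yanagawa, *Addendum to "Frobenius and Cartier algebras of Stanley–Reisner rings"*, arXiv:1305.0931.

[Bl] M. Blickle, *The intersection homology D-module in finite characteristic*, Ph.D. thesis, University of Michigan, 2001.

[BB] M. Blickle and G. Böckle, *Cartier modules: finiteness results*, J. Reine Angew. Math. 661 (2011), 85–123.

[BZ] A. F. Boix and S. Zarzuela, *Frobenius and Cartier algebras of Stanley–Reisner rings (II)*, Acta Math. Vietnam. 44 (2019), 571–586; arXiv:1608.07493.

[GVMHG] E. Gallego, J. D. Vélez, S. D. Molina-Aristizabal, J. P. Hernandez-Rodas and D. A. J. Gómez-Ramírez, *On the topological structure of the (non-)finitely-generated locus of Frobenius algebras emerging from Stanley–Reisner rings*, arXiv:2105.04782.

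[Il] I. Ilioaea, *On the Frobenius complexity of Stanley–Reisner rings*, arXiv:1911.06417.

[K1] M. Katzman, *Parameter-test-ideals of Cohen–Macaulay rings*, Compos. Math. 144 (2008), 933–948.

[K2] M. Katzman, *A non-finitely generated algebra of Frobenius maps*, Proc. Amer. Math. Soc. 138 (2010), 2381–2383.

[LS] G. Lyubeznik and K. E. Smith, *On the commutation of the test ideal with localization and completion*, Trans. Amer. Math. Soc. 353 (2001), 3149–3180.

[SY] R. Y. Sharp and Y. Yoshino, *Right and left modules over the Frobenius skew polynomial ring in the F-finite case*, Math. Proc. Cambridge Philos. Soc. 150 (2011), 419–438.
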